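\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\av}[1]{[\![#1]\!]}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The history of a coefficient from observations at one instant]{Determining the whole history of a time-dependent coefficient in a parabolic equation from observations at one instant. Logarithmic stability and application to a nonlinear term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a bounded coefficient $q(x,t)$ in the equation $(\pd_t-\Delta+q)u=0$ is determined in all of $\Omega\times(0,T)$ by the map sending the Dirichlet input to the final temperature. Nothing is measured before the time $T$, and no regularity of $q$ is assumed. It is even enough to know which inputs produce the final temperature zero. As a consequence, the flux observed in an arbitrarily small space-time window determines the entire past of $q$. Both results come with a single logarithmic stability estimate, and the second one extends to a nonlinear term $a(x,t,u)$. We also treat inputs supported in a part of the boundary, for which we give a local uniqueness theorem and a counterexample to global uniqueness. The proofs use oscillating CGO solutions with compact support in time and an orthonormal basis of $H^1_0(\Omega)$ made of modulated Dirichlet eigenfunctions.
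\end{abstract}

\maketitle

\section{Introduction}

Throughout, $T>0$ and $\Omega\subset\R^n$, $n\ge2$, is a bounded domain which is of class $C^2$ or convex. We write
\[
\Gamma=\pd\Omega,\qquad Q=\Omega\times(0,T),\qquad \Sigma=\Gamma\times(0,T).
\]
For a complex-valued $q\in L^\infty(Q)$, we put $P_q=\pd_t-\Delta+q$ and study the initial boundary value problem (IBVP)
\begin{equation}\label{ibvp}
\left\{\begin{array}{l}P_qu=0\quad\text{in }Q,\\ u(\cdot,0)=0,\\ u_{|\Sigma}=g.\end{array}\right.
\end{equation}

The usual way to recover $q$ near a time $t$ is to heat the boundary and to measure the flux near that same time. We ask whether $q(\cdot,t)$ can still be found when the observation only starts later, possibly long after the medium has returned to a known state. We show that it can.

\smallskip
Let $H^{2,1}(Q)=L^2(0,T;H^2(\Omega))\cap H^1(0,T;L^2(\Omega))$. The space of inputs is
\[
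\G=\{G_{|\Sigma};\ G\in H^{2,1}(Q),\ G(\cdot,0)=0\},
\]
with the quotient norm. For $g\in\G$, the IBVP \eqref{ibvp} has a unique solution $u_{q,g}\in H^{2,1}(Q)$. The final state operator
\[
F_q:\G\to L^2(\Omega),\qquad F_qg=u_{q,g}(\cdot,T),
\]
is bounded. We call its kernel $\mathcal N_q$ the space of \emph{null controls} of $q$. The quantity
\[
d(q_1,q_2)=\sup\{\|F_{q_2}g\|_{L^2(\Omega)};\ g\in\mathcal N_{q_1},\ \|g\|_\G\le1\}\le\|F_{q_1}-F_{q_2}\|
\]
vanishes exactly when $\mathcal N_{q_1}\subset\mathcal N_{q_2}$. We denote by $B_X$ the unit ball of a Banach space $X$, and we set
\[
\Psi(\delta)=\big[\ln(2+1/\delta)\big]^{-\frac1{6(n+1)}}\quad(\delta>0),\qquad\Psi(0)=0.
\]

\begin{Thm}\label{t1}
Let $m>0$. There is a constant $C=C(Q,m)$ such that, for all $q_1,q_2\in mB_{L^\infty(Q)}$,
\[
\|q_1-q_2\|_{H^{-1}(Q)}\le C\Psi(d(q_1,q_2))\le C\Psi(\|F_{q_1}-F_{q_2}\|).
\]
In particular, $\mathcal N_{q_1}\subset\mathcal N_{q_2}$ implies $q_1=q_2$ in $Q$.
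\end{Thm}

When $\Omega$ is $C^2$, let $\Lambda_qg=\pd_\nu u_{q,g}$ be the Dirichlet-to-Neumann (DtN) map. Isakov \cite{I1} obtained uniqueness, and Choulli \cite{Ch} logarithmic stability, from the pair $(\Lambda_q,F_q)$. Choulli and Kian \cite{CK}, whose paper is our starting point, showed that $F_q$ can be discarded. Theorem \ref{t1} says that one may discard $\Lambda_q$ instead, and keep only the kernel of $F_q$.

\smallskip
Whether a temperature is identically zero can be tested anywhere in the body. Theorem \ref{t1} therefore leads to a result with data that are partial in time as well as in space. For an open set $\cO\subset\Sigma$, define $\Lambda_q^\cO:\G\to L^2(\cO)$ by $\Lambda_q^\cO g=(\Lambda_qg)_{|\cO}$.

\begin{Thm}\label{t2}
Let $\Omega$ be $C^2$, $m>0$ and $\cO=\Gamma_1\times(t_1,T)$, where $\Gamma_1$ is any nonempty open subset of $\Gamma$ and $0\le t_1<T$. There is a constant $C=C(Q,m,\cO)$ such that, for all $q_1,q_2\in mB_{L^\infty(Q)}$,
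\[
\|q_1-q_2\|_{H^{-1}(Q)}\le C\Psi\big(\|\Lambda^\cO_{q_1}-\Lambda^\cO_{q_2}\|\big).
\]
\end{Thm}

For comparison, the partial data estimate of \cite{CK} is doubly logarithmic, and it uses the flux on about half of $\Gamma$ during the whole interval $(0,T)$. On the other hand, it needs inputs on about half of $\Gamma$ only, whereas we use all of $\Gamma$.

\begin{cor}\label{c1}
Let $\Omega$ be $C^2$ and $q_1,q_2\in L^\infty(Q)$. Let $\cO\subset\Sigma$ be any nonempty open set, and let $t_-$ and $t_+$ be the infimum and the supremum of $t$ on $\cO$.

{\rm(i)} If $\Lambda_{q_1}g=\Lambda_{q_2}g$ on $\cO$ for all $g\in\G$, then $q_1=q_2$ in $\Omega\times(0,t_+)$.

{\rm(ii)} If $\Lambda_{q_1}g=\Lambda_{q_2}g$ on $\Sigma$ for all $g\in\G$ supported in $\cO$, then $q_1=q_2$ in $\Omega\times(t_-,T)$.

{\rm(iii)} Let $0<t_0<T$. If $\Lambda_{q_1}g=\Lambda_{q_2}g$ for $t>t_0$ whenever $g\in\G$ vanishes for $t>t_0$, then $q_1=q_2$ in $Q$.

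{\rm(iv)} The set $\{\pd_\nu u_{|\Sigma};\ u\in H^{2,1}(Q),\ P_qu=0,\ u_{|\Sigma}=0\}$ determines $q$ in $Q$.
\end{cor}

By causality, the regions in (i) and (ii) cannot be enlarged. In (iii), heating and measuring never take place at the same time. In (iv) there is no input at all: one watches the body cool from initial states which are not known.

\smallskip
Inputs supported in a part of the boundary give a local result, provided that the initial state may also be prescribed.

\begin{Thm}\label{t3}
Let $\Gamma_0\subset\Gamma$ be open, let $\mathcal C$ be the convex hull of $\Gamma\setminus\Gamma_0$, and let $q_1,q_2\in L^\infty(Q)$. Assume that $u_1(\cdot,T)=u_2(\cdot,T)$ for all solutions $u_j\in H^{2,1}(Q)$ of $P_{q_j}u_j=0$ that have the same initial values and the same lateral values, the latter being supported in $\Gamma_0\times(0,T)$. Then $q_1=q_2$ in $(\Omega\setminus\mathcal C)\times(0,T)$.
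\end{Thm}

Some geometric restriction is necessary. In Appendix \ref{app} we construct a smooth $q\ne0$ in a box which cannot be distinguished from $0$ by final states when the inputs act on one face. Thus $\Gamma$ cannot be replaced by an arbitrary open subset in Theorem \ref{t1}. We do not claim that the exponent in $\Psi$ is optimal, and we do not treat unknown leading coefficients.

\smallskip
Let us describe the method. The usual proof tests $q_1-q_2$ against a product of two complex geometric optics (CGO) solutions. Here the second factor must vanish on all of $\Sigma$, so the real exponentials of \cite{I1,CK} cannot be used. We construct instead solutions close to $e^{ik\omega\cdot x-k^2t}\chi(t)$, which live on a time interval of length about $k^{-1/2}$ and vanish identically outside it. They are null controls, and they are resonant with the Dirichlet eigenfunctions $\phi_j$ whose frequency $\mu_j$ is close to $k$. This gives bounds on the components of $q_1-q_2$ along the functions $e^{\pm i\mu_j\omega\cdot x}\phi_j$. Little can be said about an individual $\phi_j$ in a general domain, but these functions form an orthogonal basis of $H_0^1(\Omega)$. Parseval's identity and a boundary layer argument then give the Fourier transform of $q_1-q_2$.

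Several ingredients have a history. Caloric functions with compact support in time go back to Tychonoff and Jones \cite{Jo}, and weights that are singular in time are those of Fursikov and Imanuvilov \cite{FI}. Proposition \ref{p1} below is a variant of estimates of Agmon and Nirenberg \cite{AN} and of Kenig, Ponce and Vega \cite{KPV}. In two dimensions the modulated eigenfunctions are the Rossby basin modes of oceanography \cite{Pe}. The boundary layer argument is modelled on Kato's criterion for the inviscid limit \cite{Ka}.

\smallskip
The results of \cite{CK} have been developed in several directions. Caro and Kian \cite{CaKi} recovered convection terms, and Feizmohammadi \cite{Fe} recovered leading coefficients. Bellassoued and Ben Fraj \cite{BB} obtained logarithmic estimates with the flux observed on an open subset of $\Gamma$. Buisson \cite{Bu} proved uniqueness from the flux on the part of $\Gamma$ illuminated from an exterior point. Zheng, Duan and Jing \cite{ZDJ} proved a doubly logarithmic estimate on certain manifolds. In all these works the flux is observed during the whole time interval on which the coefficients are recovered. For the elliptic problem with data on one boundary patch, see the recent works \cite{OA,FK2}.

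For coefficients independent of time, analyticity in $t$ and spectral theory allow observations at a single time, see \cite{CaKa,KOSY}. Related autonomous problems with disjoint or passive data are studied in \cite{LO,FK1}. These tools are not available here. The closest result for time-dependent coefficients that we know of is due to Alberola, Aroua and Caro \cite{AAC}. They recover a super-exponentially decaying potential in $\R^n$ from the initial-to-final map. There is no lateral boundary in that problem, and both factors can be taken to be CGO solutions.

\smallskip
Section 2 contains two Carleman inequalities, and Section 3 the construction of the CGO solutions. The modulated eigenfunctions are studied in Section 4. We prove Theorems \ref{t1} and \ref{t2} and Corollary \ref{c1} in Section 5, and Theorem \ref{t3} in Section 6. Section 7 deals with a semilinear equation.

\section{Two Carleman inequalities}

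Coefficients are extended by zero outside $Q$. A norm without a subscript is the $L^2$ norm in all the variables of the function, and $(\cdot,\cdot)$ is the scalar product of $L^2(\Omega)$. Let $A=-\Delta$ with the Dirichlet condition. Under our assumptions on $\Omega$, its domain is $D(A)=H^2(\Omega)\cap H^1_0(\Omega)$. We fix a real orthonormal basis $(\phi_j)$ of $L^2(\Omega)$ with $A\phi_j=\mu_j^2\phi_j$, $\mu_j>0$. For a bounded interval $J$, put
\[
W(J)=L^2(J;D(A))\cap H^1_0(J;L^2(\Omega)).
\]
The point of the first inequality is its uniformity in the spectral parameter.

\begin{prop}\label{p1}
Let $J$ have length $L\le L_0$, let $|q|\le m$, $\lambda\in\R$ and $S=A-\lambda$. If $v\in W(J)$ and $f=(\pm\pd_t+S+q)v$, then
\begin{gather}
\|(L^{-1}+|S|)v\|\le C\|f\|,\qquad \|v\|\le C\|(L^{-1}+|S|)^{-1}f\|,\label{c2}\\
\sup_{t\in J}\|v(t)\|\le C\|f\|_{L^1(J;L^2(\Omega))},\label{cinf}
\end{gather}
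where $C$ depends only on $m$ and $L_0$.
\end{prop}

\begin{proof}
We may take $J=(0,L)$ and the sign $+$. Let $M=\max(L^{-2},4m^2)$ and $\pi(t)=e^{Mt^2/2}$. Then $ML^2\le C$ and $1\le\pi\le C$ on $J$. For $y\in H_0^1(J)$, $\kappa\in\R$ and $z=\pi y$, an integration by parts gives
\[
\|\pi(y'+\kappa y)\|^2=\|z'\|^2+\|(\kappa-Mt)z\|^2+M\|z\|^2\ge\gamma(\kappa)^2\|z\|^2,
\]
where $\gamma(\kappa)^2=M+(|\kappa|-ML)_+^2$. Note that $\gamma(\kappa)\ge2m$ and $\gamma(\kappa)\ge c(L^{-1}+|\kappa|)$. We apply this to $y=(v,\phi_j)$, $\kappa=\mu_j^2-\lambda$ and sum over $j$, with or without the factor $\gamma(\kappa)^{-2}$. This gives
\[
\|\gamma(S)\pi v\|\le\|\pi f\|+m\|\pi v\|,\qquad \|\pi v\|\le\|\gamma(S)^{-1}\pi f\|+\tfrac12\|\pi v\|,
\]
and \eqref{c2} follows.

For $h\in L^2(\Omega\times J)$, extended by zero, define
\[
(\mathcal Eh)(t)=\int_{-\infty}^te^{-(t-t')S}\mathbf 1_{S\ge0}\,h(t')dt'-\int_t^{\infty}e^{-(t-t')S}\mathbf 1_{S<0}\,h(t')dt'.
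\]
Then $(\pd_t+S)\mathcal Eh=h$ and $\sup_t\|\mathcal Eh(t)\|\le\|h\|_{L^1(J;L^2)}$. Take $\theta\in C_0^\infty(-1,L+1)$ equal to $1$ on $J$, and extend $v$ by zero. The function $v-\theta\mathcal Ef$ lies in $W((-1,L+1))$, and
\[
(\pd_t+S+q)(v-\theta\mathcal Ef)=-(\theta'+q\theta)\mathcal Ef.
\]
Hence \eqref{c2} gives $\|v\|\le C\|f\|_{L^1(J;L^2)}$. Since $v$ vanishes at both ends of $J$, we also have $v=\mathcal E(f-qv)$. This proves \eqref{cinf}.
\end{proof}

Fix an open ball $\mathbb B\supset\overline\Omega$, and choose the origin so that $|x|\ge1$ on $\mathbb B$. Let $\psi(x)=(|x|^2-R_0^2)/2$, with $R_0$ so large that $\psi\le-1$ on $\mathbb B$. For $0<\eta\le1$, set
\[
I=(-\eta,\eta),\qquad\beta(t)=(1-t^2/\eta^2)^{-2},\qquad\varphi(x,t)=\beta(t)\psi(x).
\]

\begin{prop}\label{p2}
There is $K_0\ge1$, depending only on $\mathbb B$ and $m$, such that, if $k\eta^2\ge K_0$ and $|q|\le m$, then
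\begin{equation}\label{car}
k\|e^\varphi v\|_{L^2(\mathbb B\times I)}\le\|e^\varphi(-\pd_t-\Delta-k^2+q)v\|_{L^2(\mathbb B\times I)},\qquad v\in C_0^\infty(\mathbb B\times\R).
\end{equation}
\end{prop}

\begin{proof}
The function $z=e^\varphi v$ vanishes to infinite order at $t=\pm\eta$. We have $e^\varphi(-\pd_t-\Delta-k^2)v=L_1z+L_2z$, where
\[
L_1=-\Delta-k^2-\beta^2|x|^2+\beta'\psi,\qquad L_2=-\pd_t+2\beta x\cdot\nabla+n\beta
\]
are respectively symmetric and antisymmetric. Their commutator is
\begin{align*}
[L_1,L_2]&=-4\beta\Delta+4\beta^3|x|^2-4\beta\beta'|x|^2+\beta''\psi\\
&=4\beta L_1+4\beta k^2+8\beta^3|x|^2-4\beta\beta'(|x|^2+\psi)+\beta''\psi .
\end{align*}
We use $\|L_1z+2\beta z\|^2\ge0$, $|x|\ge1$, $\beta\ge1$, $|\beta'|\le4\eta^{-1}\beta^{3/2}$ and $|\beta''|\le28\eta^{-2}\beta^2$. They give
\begin{align*}
\|L_1z+L_2z\|^2&\ge\|L_1z\|^2+\int[L_1,L_2]z\,\overline z\,dxdt\\
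&\ge\int\beta\big(4k^2+4\beta^2-C\eta^{-1}\beta^{3/2}-C\eta^{-2}\beta\big)|z|^2dxdt .
\end{align*}
By Young's inequality, the expression in parentheses is at least $4k^2-C'\eta^{-4}$. This exceeds $3k^2$ if $K_0$ is large. The term $qv$ is absorbed as soon as $m\le(\sqrt3-1)K_0$.
\end{proof}

\section{CGO solutions with compact support in time}

Fix $\chi\in C_0^\infty(-1/2,1/2)$ with $\chi\ge0$ and $\int\chi=1$. Given $\eta$, $s\in\R$ and $\omega\in\mathbb S^{n-1}$, we write
\[
\chi_s(t)=\chi((t-s)/\eta),\qquad\ell(x)=\omega\cdot x,\qquad\pd_\omega=\omega\cdot\nabla .
\]

\begin{Thm}\label{t4}
Let $q\in mB_{L^\infty(Q)}$, $0<\eta\le1$ and $k\eta^2\ge K_0$. The equation $P_qu=0$ has a solution $u\in H^{2,1}(\Omega\times\R)$ which vanishes for $|t-s|\ge\eta$ and has the form
\[
u=e^{-k^2(t-s)}\big(e^{ik\ell}\chi_s+r\big).
\]
Moreover, with $C=C(\Omega,m)$,
\[
\|r\|_{L^1(\R;L^2(\Omega))}\le Ck^{-1},\qquad\|u\|_{H^{2,1}(\Omega\times\R)}\le Ce^{k^2}.
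\]
\end{Thm}

\begin{proof}
After a translation in time, $s=0$. We need $(P_q-k^2)r=h$, where $h=-e^{ik\ell}(\pd_t\chi_0+q\chi_0)$. The weight $\varphi$ is bounded on the support of $h$, so $\|e^{-\varphi}h\|_{L^2(\mathbb B\times I)}\le C\eta^{-1/2}$. Write $\mathcal L=-\pd_t-\Delta-k^2+q$. By \eqref{car},
\[
(e^\varphi\mathcal Lv)_{|\mathbb B\times I}\longmapsto\int hv\,dxdt,\qquad v\in C_0^\infty(\mathbb B\times\R),
\]
is a well defined linear form on a subspace of $L^2(\mathbb B\times I)$, of norm at most $Ck^{-1}\eta^{-1/2}$. By the Hahn--Banach theorem it is given by integration against some $r_0\in L^2(\mathbb B\times I)$ satisfying the same bound.

Put $r=e^\varphi r_0$ for $t\in I$ and $r=0$ otherwise. Then $\int r\mathcal Lv=\int hv$ for all $v\in C_0^\infty(\mathbb B\times\R)$. Thus $(P_q-k^2)r=h$ holds in all of $\mathbb B\times\R$, also across $t=\pm\eta$. Since $\varphi\le0$, we have $\|r\|\le Ck^{-1}\eta^{-1/2}$, and the Cauchy--Schwarz inequality in $t$ gives the first estimate. Interior regularity for the heat operator gives $\|u\|_{H^{2,1}(\Omega\times\R)}\le C\|u\|_{L^2(\mathbb B\times\R)}\le Ce^{k^2}$.
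\end{proof}

\section{Modulated eigenfunctions}

For $p\in L^2(\Omega)$, $\omega\in\mathbb S^{n-1}$ and $K,\rho>0$, define
\[
c_j^\pm(p)=\int_\Omega p\,e^{\pm i\mu_j\ell}\phi_j\,dx,\qquad Z_p(K)=\sum_{\mu_j\le K}\big(|c_j^+(p)|^2+|c_j^-(p)|^2\big),
\]
and
\begin{equation}\label{E}
E_p(\rho)=\frac12\sum_j\frac{\rho}{\rho^2+\mu_j^2}\big(|c_j^+(p)|^2+|c_j^-(p)|^2\big)=\int_0^\infty\frac{\rho K\,Z_p(K)}{(\rho^2+K^2)^2}\,dK .
\end{equation}
The next proposition says that $Z_p$ grows at most linearly, and that slower growth forces the Fourier transform of $p$ to vanish on $\omega^\perp$.

\begin{prop}\label{p3}
There is $C=C(\Omega)$ such that
\begin{equation}\label{Z}
Z_p(K)\le CK\|p\|^2,\qquad K>0.
\end{equation}
If moreover $p\in L^\infty(\Omega)$, $\rho\ge1$, $\xi\cdot\omega=0$ and $|\xi|^2\le\rho$, then
\begin{equation}\label{kato}
\Big|\int_\Omega p\,e^{-i\xi\cdot x}dx\Big|\le C\big(\rho^{-1}\|p\|_{L^\infty}+E_p(\rho)^{1/2}\big).
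\end{equation}
\end{prop}

\begin{proof}
Equip $H_0^1(\Omega)$ with the scalar product $\langle v,w\rangle=(\nabla v,\nabla w)$, and define an operator $B$ on it by $\langle Bv,w\rangle=-2i(\pd_\omega v,w)$. This operator is self-adjoint and compact. It is injective by Poincar\'e's inequality in the direction $\omega$. For real $\mu\ne0$, the equation $Bv=\mu^{-1}v$ reads $\Delta v=2i\mu\pd_\omega v$. It is equivalent to $v=e^{i\mu\ell}\phi$ with $A\phi=\mu^2\phi$. If also $A\phi'=\mu^2\phi'$, then
\[
2(\pd_\omega\phi,\phi')=(\Delta(\ell\phi)-\ell\Delta\phi,\phi')=0,
\]
and so $\langle e^{i\mu\ell}\phi,e^{i\mu\ell}\phi'\rangle=2\mu^2(\phi,\phi')$. By the spectral theorem, the functions
\[
e_j^\pm=(\sqrt2\mu_j)^{-1}e^{\pm i\mu_j\ell}\phi_j
\]
form an orthonormal basis of $H^1_0(\Omega)$.

Let $\rho\ge1$, and let $y\in H_0^1(\Omega)$ be the solution of $-\rho^{-1}\Delta y+2\pd_\omega y=p$, that is,
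\begin{equation}\label{cd}
\rho^{-1}(\nabla y,\nabla w)+2(\pd_\omega y,w)=(p,w),\qquad w\in H_0^1(\Omega).
\end{equation}
The left hand side equals $\langle(\rho^{-1}+iB)y,w\rangle$. Taking $w=e_j^\pm$, we find
\[
(\rho^{-1}\pm i\mu_j^{-1})\langle y,e_j^\pm\rangle=(\sqrt2\mu_j)^{-1}c_j^\mp(p).
\]
Parseval's identity, and then \eqref{cd} with $w=y$, give
\begin{equation}\label{diss}
E_p(\rho)=\rho^{-1}\|\nabla y\|^2=\re(p,y).
\end{equation}
The real part of \eqref{cd} with $w=e^{-\ell}y$ is
\[
\rho^{-1}\int_\Omega e^{-\ell}|\nabla y|^2dx+\Big(1-\frac1{2\rho}\Big)\int_\Omega e^{-\ell}|y|^2dx=\re(p,e^{-\ell}y).
\]
Hence $\|y\|\le C\|p\|$ and $E_p(\rho)\le C\|p\|^2$. Since $Z_p(K)\le4KE_p(K)$, this proves \eqref{Z} for $K\ge1$. The case $K<1$ follows because $Z_p$ is nondecreasing and vanishes on $(0,\mu_1)$.

Now let $h=e^{-i\xi\cdot x}$ and $\theta=\min(1,\rho\,\mathrm{dist}(\cdot,\Gamma))$. As $\Omega$ is Lipschitz, the set $\{\theta<1\}$ has measure at most $C/\rho$. Therefore $\|1-\theta\|\le C\rho^{-1/2}$ and $\|\nabla(\theta h)\|\le C\rho^{1/2}$. Since $\pd_\omega h=0$, we have $\int_\Omega h\,\pd_\omega y\,dx=0$. So \eqref{cd} with $\overline w=\theta h$ gives
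\[
\Big|\int_\Omega p\theta h\,dx\Big|=\Big|\rho^{-1}\int_\Omega\nabla y\cdot\nabla(\theta h)dx+2\int_\Omega(\theta-1)h\,\pd_\omega y\,dx\Big|\le C\rho^{-1/2}\|\nabla y\|.
\]
Removing $\theta$ on the left costs at most $C\rho^{-1}\|p\|_{L^\infty}$. In view of \eqref{diss}, this proves \eqref{kato}.
\end{proof}

We shall have to replace $\mu_j$ by a nearby number $k$ in $c_j^+$. If $|\mu_j-k|\le\varepsilon\le1$ for all $j$ in a set $\mathcal J$, then
\begin{equation}\label{freeze}
\big\|c_j^+(p)-(e^{ik\ell}p,\phi_j)\big\|_{\ell^2(\mathcal J)}\le\sum_{l\ge1}\frac{\varepsilon^l}{l!}\|(\omega\cdot x)^lp\|\le C\varepsilon\|p\|.
\end{equation}
This follows by expanding $e^{i(\mu_j-k)\ell}$ in a power series and applying Bessel's inequality to each term.

\section{Proof of Theorems \ref{t1} and \ref{t2}}

Both theorems are consequences of the following statement.

\begin{prop}\label{p4}
Let $q_1,q_2\in mB_{L^\infty(Q)}$, $c_0\ge0$, $\eta_0>0$ and $\delta\ge0$. Assume that
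\begin{equation}\label{H}
\|F_{q_2}g\|\le\delta e^{c_0/\eta}\|g\|_\G
\end{equation}
whenever $0<\eta\le\eta_0$, $g\in\G$ and $u_{q_1,g}=0$ for $t\ge T-\eta$. Then $\|q_1-q_2\|_{H^{-1}(Q)}\le C\Psi(\delta)$, with $C=C(Q,m,c_0,\eta_0)$.
\end{prop}

\begin{proof}
Put $q=q_1-q_2$. The estimate is trivial unless $\delta$ is small, and the case $\delta=0$ follows by letting $\delta\to0$. So let $\delta>0$ be small. Fix $\omega\in\mathbb S^{n-1}$. For $K$ larger than a constant, let
\[
\eta=(K_0/K)^{1/2},\qquad k\in[K,3K],\qquad\kappa_j=\mu_j^2-k^2,\qquad\mathcal J_k=\{j;\ -2\le\eta\kappa_j\le-1\}.
\]
For $j\in\mathcal J_k$ and $s\in\R$, set
\[
b_j(s)=\int_\R e^{\kappa_j(t-s)}\chi_s(t)\,\big(e^{ik\ell}q(\cdot,t),\phi_j\big)\,dt .
\]
By the inequalities of Minkowski and Bessel, $\|b(s)\|_{\ell^2(\mathcal J_k)}\le C\eta$. We first use \eqref{H} to gain a further factor $\eta$.

\smallskip
\emph{Step 1: one CGO solution.} Let $s\in[\eta,T-2\eta]$, let $u$ be the solution of Theorem \ref{t4} for $q_1$, and let $g=u_{|\Sigma}$. Then $u_{q_1,g}=u$ vanishes for $t\ge T-\eta$, and $\|g\|_\G\le Ce^{k^2}$. The function $w=u_{q_2,g}-u$ solves $P_{q_2}w=qu$. It vanishes on $\Sigma$ and for $t\le s-\eta$, and $w(T)=F_{q_2}g$. Continue it by $w(t)=e^{-(t-T)A}w(T)$ for $t>T$.

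Take a smooth function $\theta(t)$ equal to $1$ for $t\le T$ and to $0$ for $t\ge T+1$. Then $v=\theta e^{k^2(t-s)}w$ belongs to $W((0,T+1))$ and
\begin{equation}\label{v}
(\pd_t+A-k^2+q_2)v=e^{ik\ell}\chi_sq+f,\qquad f=qr+\theta'e^{k^2(t-s)}w .
\end{equation}
Theorem \ref{t4} and \eqref{H} give $\|f\|_{L^1(\R;L^2)}\le CK^{-1}+\delta e^{C_1K^2}$ for some constant $C_1$. Define $K_*$ by
\[
\delta e^{(C_1+1)K_*^2}=1,
\]
and assume that $K\le K_*$. Then $\|f\|_{L^1(\R;L^2)}\le C\eta^2$, and \eqref{cinf} yields $\sup_t\|v(t)\|\le C\eta$.

Multiply \eqref{v} by $e^{\kappa_j(t-s)}\phi_j$ and integrate. The term $(\pd_t+A-k^2)v$ contributes nothing, so that
\[
b_j(s)=\int_{s-\eta}^{T+1}e^{\kappa_j(t-s)}(q_2v-f,\phi_j)\,dt .
\]
For $j\in\mathcal J_k$ and $t\ge s-\eta$ we have $e^{\kappa_j(t-s)}\le e^{1-(t-s)/\eta}$. Hence
\begin{equation}\label{b}
\|b(s)\|_{\ell^2(\mathcal J_k)}\le C\eta\sup_t\|v(t)\|+C\|f\|_{L^1(\R;L^2)}\le C\eta^2 .
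\end{equation}

\smallskip
\emph{Step 2: integration in $s$.} The set of $s\notin[\eta,T-2\eta]$ for which $b(s)\neq0$ has measure at most $5\eta$. So \eqref{b} and the trivial bound give $\int_\R\|b(s)\|_{\ell^2(\mathcal J_k)}ds\le C\eta^2$. For $\tau\in\R$, let
\[
p(x)=\int_0^Tq(x,t)e^{-i\tau t}dt .
\]
By Fubini's theorem,
\[
\int_\R b_j(s)e^{-i\tau s}ds=\eta\,(e^{ik\ell}p,\phi_j)\int_\R e^{(\kappa_j+i\tau)\eta\sigma}\chi(\sigma)d\sigma .
\]
If $|\tau|\eta\le1$ and $j\in\mathcal J_k$, the real part of the last integral is at least $e^{-1}\cos(1/2)$. Thus $\|(e^{ik\ell}p,\phi_j)\|_{\ell^2(\mathcal J_k)}\le C\eta$. Moreover $|\mu_j-k|\le2/(\eta K)\le2\eta$ on $\mathcal J_k$. By \eqref{freeze},
\[
\sum_{j\in\mathcal J_k}|c_j^+(p)|^2\le C\eta^2 .
\]
The same bound holds for $c_j^-(p)$, by changing $\omega$ into $-\omega$.

\smallskip
\emph{Step 3: summation in $k$.} The set $\{j;\ K<\mu_j\le2K\}$ is covered by at most $CK^2\eta$ sets $\mathcal J_k$ with $k\in[K,3K]$. Consequently, for a suitable constant $C_2$,
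\[
Z_p(2K)-Z_p(K)\le CK^2\eta^3\le CK^{1/2}\qquad\text{if }C_2(1+\tau^2)\le K\le K_* .
\]
We sum over dyadic values of $K$ in this range, and use \eqref{Z} outside it. This gives
\[
Z_p(K)\le C\big(1+\tau^2+K^{1/2}+K\mathbf 1_{K>K_*}\big),\qquad K>0 .
\]
By \eqref{E},
\[
E_p(\rho)\le C\big((1+\tau^2)\rho^{-1}+\rho^{-1/2}+\rho K_*^{-1}\big).
\]

\smallskip
\emph{Step 4: conclusion.} Take $\rho=K_*^{2/3}$. Let $\zeta=(\xi,\tau)\in\R^{n+1}$ with $|\zeta|\le K_*^{1/6}$. Since $n\ge2$, we may choose $\omega\perp\xi$. Then \eqref{kato} shows that the Fourier transform of $q$ satisfies $|\widehat q(\zeta)|\le CK_*^{-1/6}$. Splitting at $|\zeta|=R$, where $1\le R\le K_*^{1/6}$, we obtain
\[
\|q\|_{H^{-1}(Q)}^2\le C\int_{\R^{n+1}}\frac{|\widehat q(\zeta)|^2}{1+|\zeta|^2}d\zeta\le C\big(R^{n-1}K_*^{-1/3}+R^{-2}\big).
\]
We choose $R=K_*^{1/(3(n+1))}$. Since $K_*$ is a constant multiple of $|\ln\delta|^{1/2}$, the proposition follows.
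\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Condition \eqref{H} holds with $c_0=0$ and $\delta=d(q_1,q_2)$.
\end{proof}

For Theorem \ref{t2} we need the classical observability inequality for the heat equation. It follows from the global Carleman inequality of \cite{FI}; see \cite{FZ} for the dependence on the length of the time interval. The boundary version is obtained from the interior one by enlarging $\Omega$ across $\Gamma_1$. The potential enters only through the bound $|qu|\le m|u|$, and may be complex.

\begin{Thm}[\cite{FI,FZ}]\label{obs}
Let $\Omega$ be $C^2$ and let $\Gamma_1\subset\Gamma$ be nonempty and open. There is $c_0=c_0(\Omega,\Gamma_1,m)$ such that, if $0<\eta\le1$, $|q|\le m$, and $u\in H^{2,1}(\Omega\times(0,\eta))$ solves $P_qu=0$ with zero lateral values, then
\[
\|u(\cdot,\eta)\|\le e^{c_0/\eta}\|\pd_\nu u\|_{L^2(\Gamma_1\times(0,\eta))}.
\]
\end{Thm}

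\begin{proof}[Proof of Theorem \ref{t2}]
Let $\eta\le\eta_0=\min(1,T-t_1)$ and suppose that $u_{q_1,g}=0$ for $t\ge T-\eta$. On the interval $(T-\eta,T)$, the solution $u_{q_2,g}$ has zero lateral values, and its flux is $(\Lambda_{q_2}-\Lambda_{q_1})g$. So Theorem \ref{obs} gives \eqref{H} with $\delta=\|\Lambda_{q_1}^\cO-\Lambda_{q_2}^\cO\|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Write $\check f(x,t)=f(x,T-t)$. Let $h\in\G$, and let $u\in H^{2,1}(Q)$ solve $P_qu=0$. Green's formula for $u$ and the time reversal of $u_{\check q,h}$ reads
\begin{equation}\label{green}
\int_\Sigma\pd_\nu u\,\check h\,d\sigma dt=\int_\Sigma\check u\,\Lambda_{\check q}h\,d\sigma dt-\int_\Omega u(\cdot,0)\,F_{\check q}h\,dx .
\end{equation}

(i) The set $\cO$ contains sets $\Gamma_1\times(t_1,T')$ with $T'$ arbitrarily close to $t_+$. Apply Theorem \ref{t2} on $\Omega\times(0,T')$.

(ii) By \eqref{green} with $u=u_{q_j,g}$, the coefficients $\check q_1,\check q_2$ satisfy the assumption of (i) on the time reversal of $\cO$.

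(iii) Let $g$ be a null control of $q_1$ on $(0,t_0)$, extended by zero. Then $u_{q_2,g}$ has zero lateral Cauchy data for $t>t_0$. By Theorem \ref{obs} it vanishes for $t>t_0$, hence also at $t_0$. Theorem \ref{t1} gives $q_1=q_2$ for $t<t_0$. By \eqref{green}, the coefficients $\check q_1,\check q_2$ satisfy the same assumption with $T-t_0$ in place of $t_0$. So $q_1=q_2$ for $t>t_0$ too.

(iv) If $u_{|\Sigma}=0$, then $u(\cdot,0)$ is an arbitrary element of $H^1_0(\Omega)$. By \eqref{green}, $h\in\mathcal N_{\check q}$ if and only if $\check h$ annihilates the given set of fluxes. This set therefore determines $\mathcal N_{\check q}$, and Theorem \ref{t1} applies.
\end{proof}

\section{Proof of Theorem \ref{t3}}

We no longer have exact null controls. Instead, we keep $\eta$ fixed and average over $k$. Write $S=A-k^2$ and $R_L=(L^{-1}+|S|)^{-1}$, and let $\Pi$ be the spectral projector $\mathbf 1_{|S|\le1}$. For a family of functions $h=h_k$ on $\Omega$ or on $Q$, put
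\[
\av{h}=\limsup_{K\to\infty}\Big(\int_K^{2K}\|h_k\|^2dk\Big)^{1/2}.
\]
The integral is an upper integral, so that measurability in $k$ plays no role. Note that $\av h=0$ if $\|h_k\|=O(1/k)$.

\begin{lem}\label{l1}
For $p$ in $L^2(\Omega)$ or $L^2(Q)$, and $L>0$, we have $\av{R_L(e^{ik\ell}p)}\le CL^{1/2}\|p\|$. In particular $\av{\Pi(e^{ik\ell}p)}\le C\|p\|$.
\end{lem}

\begin{proof}
Let $p\in L^2(\Omega)$ and $K\ge\max(1,1/L)$. Expand $\int_K^{2K}\|R_L(e^{ik\ell}p)\|^2dk$ in the basis $(\phi_j)$. By Bessel's inequality, the terms with $|k-\mu_j|>1$ contribute at most $K^{-1}\|p\|^2\le L\|p\|^2$. In the other terms put $k=\mu_j+\sigma$. By \eqref{Z}, they contribute at most
\[
\int_{-1}^1(L^{-1}+K|\sigma|)^{-2}Z_{e^{i\sigma\ell}p}(3K)\,d\sigma\le CL\|p\|^2 .
\]
For $p\in L^2(Q)$, integrate this estimate in $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $q=q_1-q_2$. Fix $\omega$ and $\alpha\in C^\infty(\R^n)$ such that $\pd_\omega\alpha=0$ and $\supp\alpha\cap\mathcal C=\emptyset$. Let $s\in(0,T)$ be a Lebesgue point of $t\mapsto q(\cdot,t)\in L^2(\Omega)$, and let $\eta\le1$ satisfy $[s-4\eta,s+4\eta]\subset(0,T)$. The constants $C$ below do not depend on $k$, on $\eta$, or on the auxiliary parameters $\varepsilon$ and $M$.

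\smallskip
\emph{Step 1: a solution with admissible lateral values.} For $0<\varepsilon\le1$, choose $\widetilde q\in C_0^\infty(Q)$ with $\|q_1-\widetilde q\|\le\varepsilon$. Let $b$ solve $2i\pd_\omega b=P_{\widetilde q}(\alpha\chi_s)$ with $b=0$ on $\{\ell=0\}$. Then $b$ is smooth and supported in $\supp\alpha\times\supp\chi_s$. The function $U=e^{ik\ell}(\alpha\chi_s+b/k)$ satisfies
\[
(P_{q_1}-k^2)U=f_0,\qquad f_0=e^{ik\ell}\big((q_1-\widetilde q)\alpha\chi_s+k^{-1}P_{q_1}b\big).
\]
By the first inequality in \eqref{c2},
\[
\Big|\int f_0v\,dxdt\Big|\le C\|R_1f_0\|\,\|(-\pd_t+S+q_1)v\|,\qquad v\in W((-1,T+1)).
\]
The Hahn--Banach theorem gives a weak solution $z$ of $(\pd_t+S+q_1)z=-f_0$ on $(-1,T+1)$ with $\|z\|\le C\|R_1f_0\|$. By parabolic regularity, $z\in H^{2,1}(Q)$ and $z_{|\Sigma}=0$. By Lemma \ref{l1}, $\av z\le C\varepsilon$.

The function $u_1=e^{-k^2t}(U+z)$ solves $P_{q_1}u_1=0$, and its lateral values are supported in $\Gamma_0\times(0,T)$. Let $u_2$ solve $P_{q_2}u_2=0$ with the same initial and lateral values. By assumption, $w=e^{k^2t}(u_2-u_1)$ belongs to $W((0,T))$. It satisfies
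\[
(\pd_t+S+q_2)w=f+h,\qquad f=e^{ik\ell}\alpha\chi_sq,\qquad h=q(z+e^{ik\ell}b/k).
\]
We have $\av h\le C\varepsilon$. The second inequality in \eqref{c2} and Lemma \ref{l1} give $\av w\le C$.

\smallskip
\emph{Step 2: localization in time.} Let $M>0$, and let $\theta$ be a cutoff equal to $1$ for $t\le s-2\eta$ and to $0$ for $t\ge s-\eta$, so that $\theta f=0$. Apply \eqref{c2} to $e^{-Mt}\theta w$, with $S+M$ in place of $S$. Argue in the same way with $e^{Mt}$ to the right of $s$. We obtain
\[
\|w\|_{L^2(\{|t-s|\ge3\eta\})}\le Ce^{MT}\|h\|+C\eta^{-1}e^{-M\eta}\|w\| .
\]
Let $v=\theta_0w$, where $\theta_0\in C_0^\infty(s-4\eta,s+4\eta)$ equals $1$ for $|t-s|\le3\eta$. Then
\begin{equation}\label{v2}
(\pd_t+S+q_2)v=f+h_1,\qquad\av{h_1}\le C\eta^{-2}(\varepsilon e^{MT}+e^{-M\eta}).
\end{equation}
We choose first $M$ and then $\varepsilon$ so that $\av{h_1}\le\eta$. We now use \eqref{c2} and Lemma \ref{l1} with $L=8\eta$. Since $\|\alpha\chi_sq\|\le C\eta^{1/2}$, they give $\av v\le C\eta$.

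\smallskip
\emph{Step 3: conclusion.} By \eqref{v2}, $\int e^{(t-s)S}\Pi(f+h_1-q_2v)dt=0$. For $|t-s|\le4\eta$, the operator $(e^{(t-s)S}-1)\Pi$ has norm at most $C\eta$. Therefore
\[
\Big\|\Pi\int f\,dt\Big\|\le C\eta^{1/2}\big(\eta\|\Pi f\|+\|h_1\|+\|v\|\big).
\]
With $p_\eta=\eta^{-1}\alpha\int\chi_sq\,dt$, this yields $\av{\Pi(e^{ik\ell}p_\eta)}\le C\eta^{1/2}$. As $\eta\to0$, $p_\eta$ tends to $p=\alpha q(\cdot,s)$ in $L^2(\Omega)$. Hence $\av{\Pi(e^{ik\ell}p)}=0$ by Lemma \ref{l1}. By \eqref{freeze}, applied with $1/k$ in place of $\varepsilon$, this means that
\[
\int_K^{2K}\sum_{|\mu_j^2-k^2|\le1}|c_j^+(p)|^2\,dk\longrightarrow0\qquad\text{as }K\to\infty .
\]
Each $j$ with $K<\mu_j\le2K$ occurs in the sum for a set of $k\in[K,2K]$ of measure at least $c/K$. The same argument applies to $-\omega$. Thus $Z_p(2K)-Z_p(K)=o(K)$, and so $Z_p(K)=o(K)$. Then $E_p(\rho)\to0$ as $\rho\to\infty$, and \eqref{kato} gives $\int_\Omega\alpha q(\cdot,s)dx=0$.

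We may take for $\alpha$ any smooth function of $x\cdot\omega'$, with $\omega'\perp\omega$, whose support misses $\mathcal C$. So, for each $\vartheta\in C_0^\infty(0,T)$, the Radon transform of $\int q(\cdot,t)\vartheta(t)dt$ vanishes on the hyperplanes missing $\mathcal C$, in the sense of distributions. Helgason's support theorem \cite[Chapter I]{He} states that a continuous compactly supported function whose integrals over all hyperplanes missing a compact convex set are zero vanishes outside that set. Applying it to mollifications, we get $q=0$ for $x\notin\mathcal C$.
\end{proof}

\section{Determining the nonlinear term in a semilinear IBVP}

In this section $\Omega$ is $C^2$, $\cO$ is as in Theorem \ref{t2}, and all functions are real. Let $\mathscr A_m$ be the set of functions $a(x,t,u)$ on $\overline Q\times\R$, of class $C^1$ in $u$, such that $a(x,t,0)=0$, $|\pd_ua|\le m$, and $\pd_ua$ is $m$-Lipschitz in $(x,t,u)$. For $a\in\mathscr A_m$ and $g\in\G$, the IBVP
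\[
\left\{\begin{array}{l}(\pd_t-\Delta)u+a(x,t,u)=0\quad\text{in }Q,\\ u(\cdot,0)=0,\\ u_{|\Sigma}=g\end{array}\right.
\]
has a unique solution $U_a(g)\in H^{2,1}(Q)$. We set $N_a(g)=\pd_\nu U_a(g)_{|\cO}$. We linearize as in Isakov \cite{I2} and in \cite{CK}. In contrast with the result of \cite{CK} for $a=a(x,u)$, the initial state stays equal to zero, and $a$ is recovered as a function of all its variables.

\begin{Thm}\label{t5}
Let $m,\lambda>0$ and $0<t_0<T$. There are constants $M$ and $C$, depending only on $Q$, $\cO$, $m$, $\lambda$ and $t_0$, such that, for all $a_1,a_2\in\mathscr A_m$,
\[
\|a_1-a_2\|_{L^2(\Omega\times(t_0,T)\times(-\lambda,\lambda))}\le C\Psi(\delta)^{1/2},\qquad\delta=\sup_{\|g\|_\G\le M}\|N_{a_1}(g)-N_{a_2}(g)\|_{L^2(\cO)} .
\]
In particular, $N_a$ determines $a$ in $Q\times\R$.
\end{Thm}

\begin{proof}
Let $a\in\mathscr A_m$ and $q=\pd_ua(\cdot,U_a(g))$. The difference $z=U_a(g+h)-U_a(g)$ solves a linear equation with a potential bounded by $m$, so $\|z\|_{H^{2,1}(Q)}\le C\|h\|_\G$. Moreover
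\[
|P_q(z-u_{q,h})|\le2m\min(|z|,z^2)\le2m|z|^{1+1/n}.
\]
Since $H^1(Q)\subset L^{2+2/n}(Q)$, we obtain
\begin{equation}\label{lin}
\|U_a(g+h)-U_a(g)-u_{q,h}\|_{H^{2,1}(Q)}\le C\|h\|_\G^{1+1/n}.
\end{equation}

Let $g_0(x,t)=t$. For $\sigma\in\R$, put $u_j^\sigma=U_{a_j}(\sigma g_0)$, $q_j^\sigma=\pd_ua_j(\cdot,u_j^\sigma)$ and $v_j^\sigma=u_{q_j^\sigma,g_0}$. By \eqref{lin}, and since $u_j^0=0$,
\begin{equation}\label{int}
u_j^\sigma=\int_0^\sigma v_j^{\sigma'}d\sigma',\qquad a_j(\cdot,u_j^\sigma)=\int_0^\sigma q_j^{\sigma'}v_j^{\sigma'}d\sigma' .
\end{equation}
The comparison principle gives $e^{-mT}u_{0,g_0}\le v_j^\sigma\le Te^{mT}$. By the strong maximum principle for $u_{0,g_0}$, we have $v_j^\sigma\ge c>0$ in $\Omega\times(t_0,T)$. We set $\sigma_0=\lambda/c$ and $M=1+\sigma_0\|g_0\|_\G$.

We may assume that $\delta\le1$. Let $|\sigma|\le\sigma_0$. Using \eqref{lin} with $\|h\|_\G=\varepsilon\le1$, we find
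\[
\|\Lambda^\cO_{q_1^\sigma}-\Lambda^\cO_{q_2^\sigma}\|\le C\inf_{0<\varepsilon\le1}(\delta/\varepsilon+\varepsilon^{1/n})\le C\delta^{1/(n+1)}.
\]
The functions $q_j^\sigma$ are bounded in $H^1(Q)$. Theorem \ref{t2} and the interpolation inequality $\|f\|^2\le C\|f\|_{H^1(Q)}\|f\|_{H^{-1}(Q)}$ therefore give $\|q_1^\sigma-q_2^\sigma\|\le C\Psi(\delta)^{1/2}$. By the energy estimate, $v_1^\sigma-v_2^\sigma$ satisfies the same bound. By \eqref{int}, so do $u_1^\sigma-u_2^\sigma$ and $a_1(\cdot,u_1^\sigma)-a_2(\cdot,u_2^\sigma)$. As $a_2$ is Lipschitz in $u$, we get
\[
\int_{-\sigma_0}^{\sigma_0}\int_Q|(a_1-a_2)(x,t,u_1^\sigma(x,t))|^2dxdtd\sigma\le C\Psi(\delta).
\]
For almost every $(x,t)\in\Omega\times(t_0,T)$, the map $\sigma\mapsto u_1^\sigma(x,t)$ has derivative in $[c,Te^{mT}]$, and the image of $[-\sigma_0,\sigma_0]$ contains $[-\lambda,\lambda]$. The change of variable $u=u_1^\sigma(x,t)$ ends the proof.
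\end{proof}

\appendix
\section{}\label{app}

The following example combines Tychonoff's solutions with a binary Darboux transformation \cite{MS}. Product geometries were used for elliptic counterexamples with disjoint data by Daud\'e, Kamran and Nicoleau \cite{DKN}.

\begin{prop}
Let $\Omega=(0,1)^n$. There is a real $q\in C^\infty(\overline Q)$, $q\not\equiv0$, with the following property. Let $u,\widetilde u\in H^{2,1}(Q)$ solve $P_0u=0$ and $P_q\widetilde u=0$, with the same initial values and the same lateral values, the latter vanishing outside the face $\{x_1=1\}$. Then $u=\widetilde u$ for all $t$ near $T$.
\end{prop}

\begin{proof}
Write $y=x_1$. Let $\vartheta\in C_0^\infty(0,T)$ be real, nonzero and of Gevrey order less than $2$. The series
\[
f=\varepsilon\sum_{l\ge0}\vartheta^{(l)}(t)\frac{(1-y)^{2l+1}}{(2l+1)!},\qquad h=\sum_{l\ge0}(-1)^l\vartheta^{(l)}(t)\frac{y^{2l+1}}{(2l+1)!}
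\]
define smooth functions, analytic in $y$. They satisfy $f_t=f_{yy}$, $h_t=-h_{yy}$, $f(1,t)=h(0,t)=0$ and $fh\not\equiv0$. For small $\varepsilon>0$, the function
\[
D(y,t)=1+\int_0^y(hf)(y',t)dy'-\int_0^t(h_yf)(0,t')dt'
\]
is positive on $[0,1]\times[0,T]$. We have $D_y=hf$ and $D_t=hf_y-h_yf$. Put
\[
\Phi=f/D,\qquad q=-2\pd_y^2\ln D=-2\pd_y(h\Phi).
\]
Then $q\not\equiv0$, because $h\Phi\not\equiv0$ vanishes at $y=0$. From $2f_yD_y-fD_t=fD_{yy}$ we get $\Phi_t-\Phi_{yy}=2\Phi\,\pd_y^2\ln D$, that is, $P_q\Phi=0$.

Given $u$, let $V(x,t)=\int_0^{y}h(y',t)u(y',x_2,\dots,x_n,t)dy'$. Since $h=u=0$ at $y=0$, we have $P_0V=-2h_yu$. Hence
\[
P_q(u-\Phi V)=qu+2\Phi h_yu+2\Phi_yhu=0 .
\]
The product $\Phi V$ vanishes on $\Sigma$, since $\Phi=0$ on the face $\{y=1\}$ and $V=0$ on the other faces. It also vanishes for $t\notin\supp\vartheta$. So $\widetilde u=u-\Phi V$, and $\widetilde u=u$ near $t=T$.
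\end{proof}

\end{document}
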